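# A SHORT PROOF OF THE FLUID LIMIT THEOREM FOR NETWORKS WITH BANDWIDTH SHARING

Claude

*Autonomous unpublished manuscript*

Gromoll and Williams [*Ann. Appl. Probab.* **19** (2009) 243–280] proved a fluid limit theorem for bandwidth sharing networks with generally distributed document sizes: the rescaled measure valued state descriptors are tight, and their weak limit points solve a fluid model. We give a short proof of this theorem under the original hypotheses. The main observation is that the cumulative service per flow increases by an amount bounded away from zero on every fixed time interval, even on a route that empties. Together with a norm in which oscillations are controlled by the work transferred, this reduces the theorem to a deterministic Arzelà–Ascoli argument, in which nearly empty routes need no separate estimates.

*AMS subject classifications.* Primary 60K30; secondary 60F17, 90B15.

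*Key words and phrases.* Bandwidth sharing, processor sharing, fluid limit, measure valued process, tightness.

## 1. Introduction

Massoulié and Roberts [11] proposed a flow level description of Internet congestion control, in which documents arrive at random and share the resources along their routes until their transfer is complete. Under exponential assumptions the vector of flow counts is Markovian, and Kelly and Williams [9] analyzed its fluid model for the weighted $\alpha$-fair policies of Mo and Walrand [12]. For general document sizes, the state must record every residual size. Gromoll and Williams [8] used a measure valued process for this purpose and proved a fluid limit theorem for a broad class of policies and for arbitrary loads. Stability of their fluid model is studied in [4], and overloaded networks are studied in [1].

The proof in [8] extends the method of Gromoll, Puha and Williams [6] and fills about half of that paper. Much of the difficulty arises because routes can empty. As the number of flows on a route tends to zero, the service rate per flow may blow up or vanish. The argument in [8] is therefore localized repeatedly: to busy intervals in Lemma 5.2, at a last exit time in Lemma 5.4, and at first entrance times in Lemma 5.6 and Theorem 5.9. Some later work treats related models in regimes where emptying is excluded, by rate constraints in [13] and by overload in [10].

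Here we prove Theorem 4.1 of [8] in full without these localizations. The proof rests on three observations.

1. *Service cannot stall.* If flows received almost no service during a time interval, then the arrivals in its first half would keep the route occupied in its second half, and would be served there at a definite rate (Lemma 5.4). A single count then shows that the state puts little mass on any short interval (Lemma 5.5).
2. *Tail functions move at bounded speed in $L^1$.* Service changes the tail function of the state, in $L^1$, by exactly the work transferred. This gives the oscillation bound, and convergence in the resulting norm includes convergence of workloads (Lemma 5.6).
3. *The dynamic equation is the chain rule.* Applied to one flow at a time, the chain rule gives an equation that is valid through idle periods and covers the workload as well (Lemma 5.3).

Several ingredients come from earlier work. The lower bound on the policy over compact sets, the time change in the law of large numbers, and the use of derivatives on the zero set of the fluid limit are from [8]. Counting flows by time slices is a known device for processor sharing queues; see [7, 14] and Lemma B.6 of [5]. What is added here is Lemma 5.4, which lets the count run over the whole time horizon. Loeser [10] derives a prelimit transport equation for a related model by Riemann sums. Our norm is a variant of the Kantorovich–Rubinstein norm, and the passage from deterministic to random sequences is in the spirit of Bramson's cluster points [2]. The proof invokes no result from these papers, only textbook analysis and weak convergence theory.

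Sections 2 and 3 recall the stochastic and fluid models, and Section 4 states the theorem. Section 5 contains the proof, apart from a routine law of large numbers that is verified in the Appendix.

### 1.1. Notation

Write $\mathbb R_+=[0,\infty)$, $\chi(x)=x$, and $\|\cdot\|$ for the maximum norm on vectors. A quotient with zero denominator is taken to be zero. Let $\mathbf M$ be the Polish space of finite nonnegative Borel measures on $\mathbb R_+$ with the weak topology. We regard these as measures on $\mathbb R$ when convenient. Put $\langle f,\xi\rangle=\int f\,d\xi$, componentwise for vectors of measures, and let
$$\mathbf M_1=\{\xi\in\mathbf M:\langle\chi,\xi\rangle<\infty\}.$$
Let $\delta_x^+$ be the unit mass $\delta_x$ if $x>0$, and the zero measure otherwise. For $a>0$, set
$$Q_a(\xi)=\sup_{x\ge0}\xi([x,x+a]).$$
A measure $\xi\in\mathbf M$ has no atoms if and only if $Q_a(\xi)\to0$ as $a\downarrow0$.

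Path spaces carry the Skorohod $J_1$-topology, and $\Rightarrow$ denotes convergence in distribution. A sequence of processes is **C**-tight if it is tight and all its weak limit points have continuous paths almost surely.

## 2. Flow level model

The model and the definitions in Sections 2–4 are those of [8].

### 2.1. Network structure and policy

There are $\mathbf J$ resources, with capacities $C=(C_1,\dots,C_{\mathbf J})$, $C_j\in(0,\infty)$, and $\mathbf I$ routes. Each route uses at least one resource. The entry $A_{ji}$ of the matrix $A$ is one if route $i$ uses resource $j$, and zero otherwise.

**Definition 2.1.** A *bandwidth sharing policy* is a map $\Lambda:\mathbb R_+^{\mathbf I}\to\mathbb R_+^{\mathbf I}$ with the following properties, for all $z$ and $i$:

(i) $\Lambda_i(z)>0$ if $z_i>0$, and $\Lambda_i(z)=0$ if $z_i=0$;

(ii) $A\Lambda(z)\le C$;

(iii) $\Lambda(rz)=\Lambda(z)$ for $r>0$;

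(iv) $\Lambda_i$ is continuous on $\{z:z_i>0\}$.

By (ii), $\Lambda_i(z)\le\|C\|$.

### 2.2. Stochastic model

Flows arrive to route $i$ according to a right continuous counting process $E_i$ with $E_i(0)=0$. Simultaneous arrivals are permitted. Their sizes $v_{i1},v_{i2},\dots$ are strictly positive and i.i.d., with a law $\vartheta_i\in\mathbf M_1$. In addition, a finite random number of initial flows, with strictly positive random sizes, is present at time zero. No other independence is assumed. The *load process* is
$$\mathcal L_i(t)=\sum_{k=1}^{E_i(t)}\delta_{v_{ik}},\qquad \mathcal L_i(s,t)=\mathcal L_i(t)-\mathcal L_i(s).$$

We label each flow by the pair $(u,v)$ of its arrival time and size, with $u=0$ for initial flows. Sums over flows count labels with multiplicity. The $Z_i(t)$ flows present on route $i$ share the bandwidth $\Lambda_i(Z(t))$ equally. The cumulative service per flow $S_i$ and the *state descriptor* $\mathcal Z_i$ thus satisfy
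$$S_i(s,t)=\int_s^t\frac{\Lambda_i(Z(y))}{Z_i(y)}\,dy,\qquad \mathcal Z_i(t)=\sum_{(u,v):\,u\le t}\delta^+_{v-S_i(u,t)},\tag{2.1}$$
where the sum is over the flows of route $i$. The auxiliary processes are
$$Z(t)=\langle1,\mathcal Z(t)\rangle,\quad T(t)=\int_0^t\Lambda(Z(y))\,dy,\quad U(t)=Ct-AT(t),\quad W(t)=\langle\chi,\mathcal Z(t)\rangle.\tag{2.2}$$
The components of $U$ are nondecreasing by Definition 2.1(ii). After discarding a null set, we may assume that this description holds for every outcome.

## 3. Fluid model

For each route $i$, fix $\nu_i>0$ and a probability measure $\vartheta_i\in\mathbf M_1$ with $\vartheta_i(\{0\})=0$. Put $\rho_i=\nu_i\langle\chi,\vartheta_i\rangle$. Let $\mathcal C$ be the class of bounded $C^1$ functions on $\mathbb R_+$ with bounded derivative and $f(0)=f'(0)=0$.

**Definition 3.1.** The *auxiliary functions* of a continuous path $\zeta:[0,\infty)\to\mathbf M^{\mathbf I}$ are
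$$z(t)=\langle1,\zeta(t)\rangle,\qquad \tau_i(t)=\int_0^t\big(\Lambda_i(z(s))1_{\{z_i(s)>0\}}+\rho_i1_{\{z_i(s)=0\}}\big)\,ds,$$
$$u(t)=Ct-A\tau(t),\qquad w(t)=\langle\chi,\zeta(t)\rangle.$$
The path $\zeta$ is a *fluid model solution* for the data $(A,C,\Lambda,\nu,\vartheta)$ if:

(i) $\zeta_i(t)(\{0\})=0$ for all $i$ and $t$;

(ii) each $u_j$ is nondecreasing;

(iii) for all $f\in\mathcal C$, $i\le\mathbf I$ and $t\ge0$,
$$\langle f,\zeta_i(t)\rangle=\langle f,\zeta_i(0)\rangle-\int_0^t\langle f',\zeta_i(s)\rangle\frac{\Lambda_i(z(s))}{z_i(s)}\,ds+\nu_i\langle f,\vartheta_i\rangle\int_0^t1_{\{z_i(s)>0\}}\,ds.\tag{3.1}$$

## 4. Sequence of systems and fluid limit theorem

Let $r$ run through a sequence of positive numbers increasing to infinity. For each $r$, take a stochastic model with the same $(A,C,\Lambda)$, defined on $(\Omega^r,\mathscr F^r,\mathbf P^r)$, and mark its ingredients with a superscript $r$.

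### 4.1. Scaling

For $Y=E,\mathcal L,\mathcal Z,Z,T,U,W$, put $\bar Y^r(t)=r^{-1}Y^r(rt)$. Put $\bar S^r(s,t)=S^r(rs,rt)$, and divide all arrival times by $r$. By Definition 2.1(iii), the scaled processes again satisfy (2.1) and (2.2), except that each flow now has mass $1/r$.

### 4.2. Asymptotic assumptions

Let $\nu$ and $\vartheta$ be as in Section 3. Assumption **(A)** consists of the following conditions, with limits taken as $r\to\infty$.

(A1) $\bar E^r\Rightarrow\nu(\cdot)$, where $\nu(t)=\nu t$.

(A2) For each $i$, $\vartheta_i^r\to\vartheta_i$ weakly, and $\sup_r\langle\chi1_{[b,\infty)},\vartheta_i^r\rangle\to0$ as $b\to\infty$.

(A3) $(\bar{\mathcal Z}^r(0),\bar W^r(0))\Rightarrow(\mathcal Z^0,\langle\chi,\mathcal Z^0\rangle)$, where almost surely each $\mathcal Z_i^0$ belongs to $\mathbf M_1$ and has no atoms.

These are conditions (4.8)–(4.16) of [8]. There the absence of atoms is expressed in the equivalent form that $Q_a(\mathcal Z_i^0)\to0$ in probability as $a\downarrow0$.

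### 4.3. Fluid limit theorem

Write $X^r=(\bar{\mathcal Z}^r,\bar Z^r,\bar T^r,\bar U^r,\bar W^r)$.

**Theorem 4.1** (Gromoll and Williams [8]). *Under* (A), *the sequence $\{X^r\}$ is **C**-tight. If $(\mathcal Z,Z,T,U,W)$ is a weak limit point, then almost surely $\mathcal Z$ is a fluid model solution for $(A,C,\Lambda,\nu,\vartheta)$, its auxiliary functions are $(Z,T,U,W)$, and $W(t)$ is finite for all $t\ge0$.*

## 5. Proof of Theorem 4.1

Section 5.1 introduces the norm, and Section 5.2 gives the dynamic equation. Sections 5.3–5.5 are deterministic. They show that whenever the initial states and the loads converge, a subsequence of the paths converges to a fluid model solution. Section 5.6 deduces the theorem.

### 5.1. A norm, and the limit of the load processes

For a difference $\xi$ of two elements of $\mathbf M_1$, define
$$\|\xi\|_*=|\xi(\mathbb R_+)|+\int_0^\infty|\xi((x,\infty))|\,dx.$$
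We call $x\mapsto\xi((x,\infty))$ the *tail function* of $\xi$. If $\xi$ is nonnegative, then $\|\xi\|_*=\langle1+\chi,\xi\rangle$.

**Lemma 5.1.** *Let $\xi,\xi',\xi^n\in\mathbf M_1$.*

(i) *If $g$ is Lipschitz, then $|\langle g,\xi-\xi'\rangle|\le\max\{|g(0)|,\operatorname{Lip}(g)\}\,\|\xi-\xi'\|_*$.*

(ii) *$\|\xi^n-\xi\|_*\to0$ if and only if $\xi^n\to\xi$ weakly and $\langle\chi,\xi^n\rangle\to\langle\chi,\xi\rangle$.*

(iii) *For real $b\le c$ and $0<a\le1$, $\ \xi([b,c])\le\xi'((b-a,c+a))+a^{-1}\|\xi-\xi'\|_*$.*

*Proof.* By Fubini's theorem,
$$\langle g,\xi\rangle=g(0)\xi(\mathbb R_+)+\int_0^\infty g'(x)\xi((x,\infty))\,dx.$$
This gives (i), and hence the forward implication in (ii). In the other direction, the total masses converge, the tail functions converge almost everywhere, and their integrals converge, so Scheffé's lemma applies. For (iii), use (i) with $g(x)=(1-a^{-1}\operatorname{dist}(x,[b,c]))^+$. □

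The next lemma is proved in the Appendix.

**Lemma 5.2.** *Under* (A1) *and* (A2), *for each $i$ and $H<\infty$,*
$$\sup_{t\le H}\|\bar{\mathcal L}_i^r(t)-\nu_it\vartheta_i\|_*\to0\qquad\text{in probability.}$$

### 5.2. Dynamic equation

Let $\mathcal F$ be the class of $C^1$ functions on $\mathbb R_+$ with $f(0)=0$ and bounded derivative. It contains both $\mathcal C$ and $\chi$.

**Lemma 5.3.** *For all $r$, $i$, $f\in\mathcal F$ and $0\le s\le t$,*
$$\langle f,\bar{\mathcal Z}_i^r(t)\rangle-\langle f,\bar{\mathcal Z}_i^r(s)\rangle=\langle f,\bar{\mathcal L}_i^r(s,t)\rangle-\int_s^t\langle f',\bar{\mathcal Z}_i^r(y)\rangle\frac{\Lambda_i(\bar Z^r(y))}{\bar Z_i^r(y)}\,dy.\tag{5.1}$$
*The integrand is bounded in absolute value by $\|f'\|_\infty\|C\|$.*

*Proof.* The residual size $x(t)=(v-\bar S_i^r(u,t))^+$ of a flow $(u,v)$ is absolutely continuous on $[u,\infty)$, and the chain rule gives
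$$f(x(t))=f(v)-\int_u^tf'(x(y))1_{\{x(y)>0\}}\frac{\Lambda_i(\bar Z^r(y))}{\bar Z_i^r(y)}\,dy.$$
Sum over the finitely many flows with $u\le t$ and divide by $r$. Departed flows contribute nothing to the left side, since $f(0)=0$. This proves (5.1) for $s=0$, and the general case follows by subtraction. The bound holds because $|\langle f',\bar{\mathcal Z}_i^r\rangle|\le\|f'\|_\infty\bar Z_i^r$. □

### 5.3. Progress of service and asymptotic regularity

Call a sequence of outcomes $\omega_n\in\Omega^{r_n}$ *regular* if there are measures $\xi_1,\dots,\xi_{\mathbf I}\in\mathbf M_1$ without atoms such that, for all $i$ and $H<\infty$,
$$\|\mathcal Z_i^n(0)-\xi_i\|_*\to0,\qquad\sup_{t\le H}\|\mathcal L_i^n(t)-\nu_it\vartheta_i\|_*\to0.\tag{5.2}$$
Here and below, a superscript $n$ denotes the *scaled* process of system $r_n$ evaluated at $\omega_n$. A regular sequence is fixed until the end of Section 5.5.

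**Lemma 5.4.** *For each $i$ and $0\le s<t$, $\ \liminf_nS_i^n(s,t)>0$.*

*Proof.* Suppose instead that $S_i^n(s,t)\to0$ along a subsequence. Let $m=(s+t)/2$, and choose $b>0$ with $\vartheta_i((b,\infty))>0$. Once $S_i^n(s,t)\le b$, a flow of size greater than $b$ that arrives in $(s,m]$ remains present throughout $[m,t]$. So for $y\in[m,t]$,
$$Z_i^n(y)\ge\mathcal L_i^n(s,m)((b,\infty)),\qquad\|Z^n(y)\|\le\|Z^n(0)+\langle1,\mathcal L^n(t)\rangle\|.$$
By (5.2) and the portmanteau theorem, the first bound has lower limit at least $\nu_i(m-s)\vartheta_i((b,\infty))>0$. The second bound converges.

Far enough along the subsequence, $Z^n$ therefore stays during $[m,t]$ in a fixed compact subset of $\{z:z_i>0\}$. On this set $\Lambda_i(z)/z_i$ is continuous and positive, hence at least some $c>0$. Thus $S_i^n(s,t)\ge c(t-m)$, a contradiction. □

**Lemma 5.5.** *For each $i$ and $H\in(0,\infty)$,*
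$$\lim_{a\downarrow0}\limsup_n\,\sup_{t\le H}Q_a(\mathcal Z_i^n(t))=0.$$

*Proof.* Fix an integer $N\ge1$ and put $t_k=kH/N$. By Lemma 5.4, there is $a_0\in(0,1]$ such that $S_i^n(t_{k-1},t_k)\ge a_0$ for $k=1,\dots,N$ and all large $n$. Take such an $n$, and let $0<a\le a_0$, $t\le H$ and $x\ge0$. Define
$$y_k=x+S_i^n(0,t)-S_i^n(0,t_k),\qquad k=0,\dots,N,$$
so that $y_{k-1}-y_k\ge a$.

A flow $(u,v)$ present at time $t$ has residual size $v-S_i^n(0,t)+S_i^n(0,u)$. If this lies in $[x,x+a]$, then $v\in[y_0,y_0+a]$ when $u=0$, and $v\in[y_k,y_{k-1}+a]$ when $u\in(t_{k-1},t_k]$. Using Lemma 5.1(iii), we get
$$\begin{aligned}\mathcal Z_i^n(t)([x,x+a])&\le\mathcal Z_i^n(0)([y_0,y_0+a])+\sum_{k=1}^N\mathcal L_i^n(t_{k-1},t_k)([y_k,y_{k-1}+a])\\&\le Q_{3a}(\xi_i)+\frac{\nu_iH}{N}\sum_{k=1}^N\vartheta_i((y_k-a,\,y_{k-1}+2a))+\frac{\varepsilon_n}{a},\end{aligned}$$
where
$$\varepsilon_n=\|\mathcal Z_i^n(0)-\xi_i\|_*+\sum_{k=1}^N\Big\|\mathcal L_i^n(t_{k-1},t_k)-\frac{\nu_iH}{N}\vartheta_i\Big\|_*.$$
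The error $\varepsilon_n$ does not depend on $t$ or $x$, and it tends to zero by (5.2).

The intervals $(y_k,y_{k-1}]$ are disjoint and have length at least $a$. The translates of the $k$th one by $-a$, $0$, $a$ and $2a$ cover $(y_k-a,y_{k-1}+2a)$. The sum of the $\vartheta_i$-masses above is therefore at most $4$, and
$$\limsup_n\,\sup_{t\le H}Q_a(\mathcal Z_i^n(t))\le Q_{3a}(\xi_i)+4\nu_iH/N.$$
Let $a\downarrow0$ and then $N\to\infty$. □

### 5.4. Compactness

We use the following form of the Arzelà–Ascoli theorem. Let $x_n$ be maps from $[0,\infty)$ to a metric space. Suppose that $\{x_n(t)\}$ is relatively compact for each $t$, and that for each $H<\infty$,
$$\lim_{h\downarrow0}\limsup_n\,\sup\{d(x_n(s),x_n(t)):s,t\le H,\ |t-s|\le h\}=0.\tag{5.3}$$
Then a subsequence converges locally uniformly to a continuous map. The usual diagonal proof does not require the $x_n$ to be continuous.

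**Lemma 5.6.** *Along a subsequence, every $\mathcal Z_i^n$ converges in $\|\cdot\|_*$, locally uniformly in time, to a $\|\cdot\|_*$-continuous path $\zeta_i:[0,\infty)\to\mathbf M_1$.*

*Proof.* Fix $i$. Residual sizes never exceed original sizes. Hence the mass and the tail function of $\mathcal Z_i^n(t)$ are bounded by those of $\mathcal Z_i^n(0)+\mathcal L_i^n(t)$, which converges in norm. By Helly's theorem, any subsequence has a further subsequence along which the masses converge and the tail functions converge almost everywhere. The tail functions then converge in $L^1$, because their majorants do. The two limits are the mass and, almost everywhere, the tail function of an element of $\mathbf M_1$. So $\{\mathcal Z_i^n(t)\}$ is relatively compact for each $t$.

To verify (5.3), let $s\le t\le H$. A flow of residual size $y$ contributes $r_n^{-1}1_{[0,y)}$ to the tail function. The flows present at time $s$ thus change the tail function in $L^1$ by the scaled work they transfer during $[s,t]$, which is at most $\|C\|(t-s)$. Later flows contribute at most their scaled sizes. Consequently
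$$D:=\int_0^\infty\big|\mathcal Z_i^n(t)((x,\infty))-\mathcal Z_i^n(s)((x,\infty))\big|\,dx\le\|C\|(t-s)+\langle\chi,\mathcal L_i^n(s,t)\rangle.$$
For any $\xi\in\mathbf M_1$ and $a>0$,
$$0\le\xi(\mathbb R_+)-\frac1a\int_0^a\xi((x,\infty))\,dx\le Q_a(\xi).$$
Applying this at times $s$ and $t$ gives
$$\|\mathcal Z_i^n(t)-\mathcal Z_i^n(s)\|_*\le(1+a^{-1})D+\sup_{y\le H}Q_a(\mathcal Z_i^n(y)).$$
By (5.2), the upper limit in $n$ in (5.3) is at most
$$(1+a^{-1})(\|C\|+\rho_i)h+\limsup_n\,\sup_{y\le H}Q_a(\mathcal Z_i^n(y)).$$
Let $h\downarrow0$ and then $a\downarrow0$, using Lemma 5.5. □

### 5.5. Limits as fluid model solutions

Let $\mathbf F$ be the set of continuous paths $(\zeta,z,\tau,u,w)$ such that $\zeta$ is a fluid model solution with auxiliary functions $(z,\tau,u,w)$ and $w$ is finite.

**Proposition 5.7.** *Every regular sequence has a subsequence along which $X^{r_n}(\omega_n)$ converges locally uniformly to an element of $\mathbf F$.*

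*Proof.* Pass to the subsequence of Lemma 5.6, and let $(z,\tau,u,w)$ be the auxiliary functions of the limit $\zeta$. By Lemma 5.1(i), $z$ and $w$ are finite and continuous, and $(\mathcal Z^n,Z^n,W^n)\to(\zeta,z,w)$ locally uniformly, with the bounded Lipschitz metric on $\mathbf M$.

Lemma 5.5 and the portmanteau theorem, applied to short relatively open intervals in $\mathbb R_+$, show that $\zeta_i(t)$ has no atoms. In particular, Definition 3.1(i) holds.

Fix $i$ and $f\in\mathcal F$, and put $\phi(t)=\langle f,\zeta_i(t)\rangle$. By Lemma 5.1(i), the left side of (5.1) converges to $\phi(t)-\phi(s)$, and the load term converges to $\nu_i(t-s)\langle f,\vartheta_i\rangle$. Since the integrand is uniformly bounded, $\phi$ is Lipschitz.

At each time $y$ with $z_i(y)>0$, the integrand converges, by weak convergence and Definition 2.1(iv). Bounded convergence on intervals within the open set $\{z_i>0\}$ therefore gives
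$$\phi'(y)=\nu_i\langle f,\vartheta_i\rangle-\langle f',\zeta_i(y)\rangle\frac{\Lambda_i(z(y))}{z_i(y)}\qquad\text{for almost every }y\in\{z_i>0\}.$$
On $\{z_i=0\}$ we have $\phi=0$. So $\phi'=0$ at every nonisolated point of that set where $\phi$ is differentiable, hence almost everywhere on it. Integrating $\phi'$ proves (3.1) for all $f\in\mathcal F$.

Finally, take $f=\chi$. Equation (3.1) becomes $w(t)=w(0)+\rho t-\tau(t)$, while (5.1) gives
$$T^n(t)=W^n(0)+\langle\chi,\mathcal L^n(t)\rangle-W^n(t).$$
Hence $T^n\to\tau$ and $U^n\to u$ locally uniformly. Each $u_j$ is nondecreasing because each $U_j^n$ is. □

### 5.6. Tightness and weak limit points

*Proof of Theorem 4.1.* Let $d$ be a complete metric for the Skorohod space of the $X^r$. Locally uniform convergence implies convergence in $d$.

Fix $\varepsilon\in(0,1)$. The pairs $(\xi,\langle\chi,\xi\rangle)$, with $\xi\in\mathbf M_1^{\mathbf I}$ free of atoms, form a Borel subset of $\mathbf M^{\mathbf I}\times\mathbb R^{\mathbf I}$ that carries the limit law in (A3). Choose a compact set $K$ of such pairs having probability at least $1-\varepsilon$ under this law, and define
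$$e^r=\operatorname{dist}\big((\bar{\mathcal Z}^r(0),\bar W^r(0)),K\big)+\sum_{H=1}^\infty2^{-H}\min\Big\{1,\ \max_i\sup_{t\le H}\|\bar{\mathcal L}_i^r(t)-\nu_it\vartheta_i\|_*\Big\}.$$
By (A3), the portmanteau theorem and Lemma 5.2,
$$\liminf_r\mathbf P^r(e^r<\gamma)\ge1-\varepsilon\qquad\text{for every }\gamma>0.\tag{5.4}$$

Let $\Gamma$ be the set of all limits of convergent sequences $X^{r_n}(\omega_n)$ for which $e^{r_n}(\omega_n)\to0$. Any sequence of outcomes with $e^{r_n}(\omega_n)\to0$ has a regular subsequence, by compactness of $K$ and Lemma 5.1(ii). Proposition 5.7 therefore has three consequences.

(a) $\Gamma\subset\mathbf F$.

(b) $\Gamma$ is compact. Given $x_n\in\Gamma$, choose $(r_n,\omega_n)$ with $e^{r_n}(\omega_n)<1/n$ and $d(X^{r_n}(\omega_n),x_n)<1/n$. A subsequence of the $X^{r_n}(\omega_n)$, and hence of the $x_n$, converges to a point of $\Gamma$.

(c) For each $\delta>0$ there is $\gamma>0$ such that $e^r(\omega)<\gamma$ implies $d(X^r(\omega),\Gamma)<\delta$. Otherwise some sequence with $e^{r_n}(\omega_n)\to0$ would stay at distance at least $\delta$ from $\Gamma$, although it has a subsequential limit in $\Gamma$.

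From (c) and (5.4),
$$\liminf_r\mathbf P^r\big(d(X^r,\Gamma)<\delta\big)\ge1-\varepsilon\qquad\text{for every }\delta>0.\tag{5.5}$$

A family of laws on a complete separable metric space is tight if, for each $\eta>0$, there is a compact set whose $\eta$-neighborhood has probability at least $1-\eta$ under every member ([3], Theorem 3.2.2). Take $\varepsilon=\eta/2$ and $\delta=\eta$ in (5.5), and enlarge $\Gamma$ by a compact set to accommodate the finitely many remaining indices. This proves that $\{X^r\}$ is tight.

If $X$ is a weak limit point, then (5.5) and the portmanteau theorem give $\mathbf P(d(X,\Gamma)\le\delta)\ge1-\varepsilon$ for all $\delta>0$. As $\Gamma$ is closed, $\mathbf P(X\in\Gamma)\ge1-\varepsilon$. Since $\varepsilon$ was arbitrary, $X$ lies almost surely in a countable union of compact subsets of $\mathbf F$. All paths in $\mathbf F$ are continuous, so both assertions of the theorem follow. □

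**Remark.** Assumptions (A1) and (A2), and the independence of the document sizes, enter only through Lemma 5.2. The theorem therefore holds for any arrival stream that satisfies the conclusion of that lemma.

## Appendix

*Proof of Lemma 5.2.* Fix a route and omit its index. Let $\hat\vartheta_m^r$ be the empirical law of the first $m$ document sizes in system $r$. For each $x$, the variable $\hat\vartheta_m^r((x,\infty))$ is an average of $m$ i.i.d. indicators with mean $p=\vartheta^r((x,\infty))$. Its mean absolute deviation is thus at most $\min\{m^{-1/2},2p\}$. Integrating over $x$ gives, for any $b>0$,
$$\mathbf E^r\|\hat\vartheta_m^r-\vartheta^r\|_*\le bm^{-1/2}+2\langle\chi1_{[b,\infty)},\vartheta^r\rangle.$$
By (A2), the left side tends to zero as $m\to\infty$, uniformly in $r$. Also $\|\vartheta^r-\vartheta\|_*\to0$, by (A2) and Lemma 5.1(ii). Setting
$$\mathcal V^r(s)=r^{-1}\sum_{k\le rs}\delta_{v_k^r},$$
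we conclude that $\|\mathcal V^r(s)-s\vartheta\|_*\to0$ in probability for each fixed $s$.

This convergence is uniform on bounded intervals. Cover such an interval by a finite grid of mesh $h$, and let $\Delta^r$ be the largest error at a grid point. The increments of $\mathcal V^r$ are nonnegative measures, on which the norm is additive. So for $s$ between consecutive grid points $s'$ and $s''$,
$$\|\mathcal V^r(s)-\mathcal V^r(s')\|_*\le\|\mathcal V^r(s'')-\mathcal V^r(s')\|_*\le2\Delta^r+h\|\vartheta\|_*.$$
The error at $s$ is then at most $3\Delta^r+2h\|\vartheta\|_*$. Let $r\to\infty$ and then $h\downarrow0$.

Finally, $\bar{\mathcal L}^r(t)=\mathcal V^r(\bar E^r(t))$. On the event $\{\bar E^r(H)\le\nu H+1\}$, whose probability tends to one,
$$\sup_{t\le H}\|\bar{\mathcal L}^r(t)-\nu t\vartheta\|_*\le\sup_{s\le\nu H+1}\|\mathcal V^r(s)-s\vartheta\|_*+\|\vartheta\|_*\sup_{t\le H}|\bar E^r(t)-\nu t|.$$
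The first term on the right tends to zero in probability by the preceding paragraph, and the second does so by (A1). □
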